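\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{Short proofs of density bounds for progression-free permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Geneson proved that $\N$ and $\Z$ have subsets of upper density at least
$2/3$ that can be enumerated with no monotone three-term arithmetic
progression, and that $\Z$ has subsets of lower density arbitrarily close
to one that can be enumerated with no monotone four-term progression.  We
give short, self-contained proofs of both theorems.  The four-term argument
gives more: a single set that omits only $O(n/\log n)$ integers of
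$[-n,n]$, and so has density one.
\end{abstract}

\section{Introduction}

We write $\N=\{1,2,\ldots\}$, and all intervals consist of integers.  An
\emph{$\omega$-permutation} of an infinite set $S\subseteq\Z$ is a list
$p_0,p_1,\ldots$ of all its members without repetition.  A nonconstant
arithmetic progression $x_0,\ldots,x_{\ell-1}$, with common difference of
either sign, is \emph{monotone} in a list if its terms appear there in this
order.  The set $S$ is \emph{$\ell$-permutable} if one of its
$\omega$-permutations has no monotone $\ell$-term progression.

Let $X\in\{\N,\Z\}$.  The upper and lower densities $\overline d_X(S)$ and
$\underline d_X(S)$ of $S\subseteq X$ are the upper and lower limits of
\[
 \frac{|S\cap[-n,n]|}{|X\cap[-n,n]|}\qquad(n\to\infty).
\]
Their suprema over the $\ell$-permutable subsets of $X$ are denoted by
$\alpha_X(\ell)$ and $\beta_X(\ell)$, respectively.

The density problem goes back to Davis, Entringer, Graham, and Simmons
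\cite{DavisEtAl}, who showed that $\N$ is $5$-permutable but not
$3$-permutable.  LeSaulnier and Vijay \cite{LeSaulnierVijay} obtained
$\alpha_{\N}(3)\geq1/2$ and conjectured that this is sharp.  Adenwalla
\cite[Theorems~1, 6, and 7]{Adenwalla} showed that $\Z$ is $5$-permutable,
that $\beta_{\N}(4)=1$, and that $\beta_{\Z}(4)\geq2/3$.  Geneson
\cite[Theorems~1.1 and 1.2]{Geneson} refuted the conjecture by proving
Theorem~\ref{thm:three} below.  He also proved $\beta_{\Z}(4)=1$, using a
family of sets whose lower densities approach one without reaching it.

Since then, Ho \cite{Ho} has shown that $\N$ itself is $4$-permutable.  His
proof uses the inequality $2y-x\leq2y$, which fails for negative $x$.  On
$\Z$, Thompson \cite{Thompson} avoids the four-term progressions that start
in a prescribed finite set.  To our knowledge, it is still unknown whether
$\Z$ is $4$-permutable.

We give simpler proofs of both of Geneson's theorems, the second in a
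stronger form.

\begin{theorem}[Geneson]\label{thm:three}
We have $\alpha_{\N}(3)\geq2/3$ and $\alpha_{\Z}(3)\geq2/3$.
\end{theorem}

\begin{theorem}\label{thm:four}
Some $4$-permutable set $S\subseteq\Z$ satisfies
$|[-n,n]\setminus S|=O(n/\log n)$.
\end{theorem}

Thus the supremum $\beta_{\Z}(4)=1$ is attained.  Parts (i) and (ii) of the
next statement are Theorem~1.2 and Corollary~1.3 of \cite{Geneson}.

\begin{corollary}\label{cor:densities}
For $X\in\{\N,\Z\}$ and $0<\delta\leq1$, some $4$-permutable subset of $X$
has upper and lower density $\delta$.  In particular:
\begin{enumerate}
\item[(i)] for every power of two $m\geq2$, integer $a\geq4$, and real $c$
with $2+1/a<c<a$, some $4$-permutable subset of $\Z$ has lower density
\[
 1-\frac{a(c-1)}{2mc(a-1)};
\]
\item[(ii)] $\alpha_X(\ell)=\beta_X(\ell)=1$ for all $\ell\geq4$.
\end{enumerate}
\end{corollary}

The constructions are adapted from \cite{Adenwalla} and \cite{Geneson}, and
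each section begins by saying what it borrows.  For three terms, one set
serves for both $\N$ and $\Z$, and the identity $x+z=2y$ replaces the two
extension lemmas of \cite{Geneson}.  For four terms, the proof in
\cite[Lemmas~5.1--5.5]{Geneson} classifies the ways in which a progression
can meet a system of residue blocks, according to whether a fixed modulus
divides the common difference.  We make no such classification.  One
observation about pairs, Lemma~\ref{lem:pair}, treats every difference
alike.  It involves only one stage of the construction, so the modulus can
grow from stage to stage.  This gives density one, and a crude count then
replaces the exact evaluation of a lower limit.  None of the proofs depends
on a cited result.

\section{Binary orders}

We use the order on $\Z$ introduced by Ardal, Brown, and Jungi\'c
\cite{ArdalBrownJungic}, whose finite form appears in \cite{DavisEtAl}.
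For $i\geq0$, the $i$th binary digit of $x\in\Z$ is
$b_i(x)=\lfloor x/2^i\rfloor\bmod2$.  Two integers share the digits
$b_0,\ldots,b_{k-1}$ exactly when they are congruent modulo $2^k$, so
distinct integers have distinct digit sequences.  Write $x\prec y$ if
$(b_0(x),b_1(x),\ldots)$ is lexicographically smaller than
$(b_0(y),b_1(y),\ldots)$.  This is a total order, and for each $k$ it runs
through the residue classes modulo $2^k$ one whole class after another.

The following property is known; see \cite[Lemma~2.5]{HiroseSaito} and
\cite[Lemma~2.2]{Geneson}.  The proof by digits is the one given in
\cite{Ho}.

\begin{lemma}\label{lem:zigzag}
Every nonconstant arithmetic progression $x_0,x_1,\ldots$ of integers
satisfies
\[
 x_0\prec x_1\succ x_2\prec x_3\succ\cdots
 \qquad\text{or}\qquad
 x_0\succ x_1\prec x_2\succ x_3\prec\cdots.
\]
\end{lemma}

\begin{proof}
Write the common difference as $2^vu$ with $u$ odd.  All terms share the
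digits $b_0,\ldots,b_{v-1}$.  The digit $b_v$ alternates, because
$\lfloor x_j/2^v\rfloor=\lfloor x_0/2^v\rfloor+ju$.
\end{proof}

Let $\prec_k$ mean $\prec$ when $k$ is even and $\succ$ when $k$ is odd.
Given finite sets $A_1,A_2,\ldots\subseteq\Z$, form their \emph{staged
list} as follows: at stage $k=1,2,\ldots$, append the members of $A_k$ that
have not yet been listed, in the order $\prec_k$.  Every stage is finite,
so the staged list is an $\omega$-permutation of $\bigcup_kA_k$ whenever
this union is infinite.

\section{Positive and two-sided upper density}

As in \cite[Section~4]{Geneson}, we take every other dyadic interval and
trim its ends by the size of the numbers already listed.  Let
\[
 U=\{x\in\Z:4^j/2<|x|\leq4^j\text{ for some }j\geq1\}.
\]
If $4^j/2<|y|\leq4^j$, then $4^j<|2y|\leq4^{j+1}/2$.  Hence $U$ is
\emph{double-free}: it never contains both $y$ and $2y$.  Put $M_0=1$, and
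for $k\geq1$ put $M_k=4^{M_{k-1}}$ and
\[
 A_k=\{z\in[-M_k,M_k]:z+x\in U\text{ for all }x\in[-M_{k-1},M_{k-1}]\}.
\]
The set $T=\bigcup_kA_k$ satisfies $T=-T$ and $T\subseteq U$.

\begin{lemma}\label{lem:three-avoidance}
The staged list of these sets has no monotone three-term progression.
\end{lemma}

\begin{proof}
Suppose that $x,y,z$ is one, and that $z$ is listed at stage $k$.  By
Lemma~\ref{lem:zigzag}, the three terms are not all listed at the same
stage.  So $x$ is listed before stage $k$, and $|x|\leq M_{k-1}$.  Since
$z\in A_k$, we get $2y=z+x\in U$.  This is impossible, as $y\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Write $M=M_{k-1}$, so that $M_k=4^M$.  For $1\leq j\leq M$, the set $A_k$
contains all but at most $2M$ of the $4^j/2$ integers in $(4^j/2,4^j]$.
Summing over $j$ gives
\[
 |T\cap[1,M_k]|\geq\frac23(4^M-1)-2M^2=\Bigl(\frac23-o(1)\Bigr)M_k
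 \qquad(k\to\infty).
\]
Hence $\overline d_{\N}(T\cap\N)\geq2/3$, and $\overline d_{\Z}(T)\geq2/3$
by symmetry.  Lemma~\ref{lem:three-avoidance} shows that $T$ is
$3$-permutable.  Deleting the negative entries of the list shows the same
for $T\cap\N$.
\end{proof}

Some trimming is necessary: Kasel \cite{Kasel} proved that $U\cap\N$ is not
$3$-permutable.

\section{Four-term progressions}

We borrow two ideas.  From Adenwalla \cite[Theorems~4 and 6]{Adenwalla} we
take cutoffs that decrease geometrically along the binary order of the
residue classes, with a gap deleted after each cutoff.  From Geneson
\cite[Section~5]{Geneson} we take the alternation between positive numbers
in binary order and negative numbers in the reverse order; alternating the
two orders goes back to \cite[Theorem~1]{Adenwalla}.  Both authors keep the
modulus fixed, whereas ours doubles at every stage.

For $k\geq1$, take the residue classes modulo $2^k$ in the order $\prec_k$
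and give them the decreasing labels
\[
 2^{k+1}-1,\quad2^{k+1}-2,\quad\ldots,\quad2^k.
\]
Define the cutoff $R_k(x)=3^e$, where $e$ is the label of the class of $x$
modulo $2^k$.  For all integers $x,y,z$, we then have
\begin{align}
 R_k(z)&\geq R_k(y)\qquad\text{if }z\prec_ky,\label{eq:within}\\
 R_j(x)&<R_k(y)\qquad\text{if }j<k.\label{eq:between}
\end{align}
Put
\[
 S=\{x\in\Z\setminus\{0\}:\text{no $k\geq1$ satisfies }
       R_k(x)\leq|x|<3R_k(x)\},
\]
and let $\pi$ be the staged list of the finite sets
\[
 S_k=\{x\in S:0<(-1)^kx<R_k(x)\}\qquad(k\geq1).
\]
Their union is $S$, since $R_k(x)\geq3^{2^k}$.  Positive numbers are listed
at even stages and negative numbers at odd stages.

Call a pair $(y,z)$ \emph{aligned} if $y,z$ are positive and $y\prec z$, or
if $y,z$ are negative and $y\succ z$.

\begin{lemma}\label{lem:pair}
Suppose that $y$ is listed at stage $k$ and that $z$ is a later entry of
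$\pi$ with the same sign.  If $|z|<3R_k(y)$, then $(y,z)$ is aligned.
\end{lemma}

\begin{proof}
Otherwise $z\prec_ky$, and \eqref{eq:within} gives $|z|<3R_k(z)$.  As
$z\in S$, it follows that $|z|<R_k(z)$, so $z\in S_k$.  Thus $z$ is listed
no later than stage $k$.  Since $z\prec_ky$, it is listed before $y$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:four-avoidance}
The list $\pi$ has no monotone four-term progression.
\end{lemma}

\begin{proof}
First consider a monotone progression $x,y,z$ in which $y$ and $z$ have the
same sign.  We claim that $(y,z)$ is aligned.  Let $y$ be listed at stage
$k$.  If $x$ has the sign of $y$, then $|z|=2|y|-|x|<2R_k(y)$.  If not,
then $x$ is listed at a stage $j<k$, and \eqref{eq:between} gives
\[
 |z|=2|y|+|x|<2R_k(y)+R_j(x)<3R_k(y).
\]
In both cases the claim follows from Lemma~\ref{lem:pair}.

Now suppose that $x_0,x_1,x_2,x_3$ is a monotone progression.  By
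Lemma~\ref{lem:zigzag}, two consecutive pairs $(x_{i-1},x_i)$ and
$(x_i,x_{i+1})$ cannot both be aligned.  By the claim, therefore,
$x_1,x_2,x_3$ do not all have the same sign.  The progression thus crosses
zero after $x_1$, so $x_0$ and $x_1$ have the same sign and $|x_1|<|x_0|$.
Since $|x_0|$ is below its cutoff at the stage where it is listed,
Lemma~\ref{lem:pair} shows that $(x_0,x_1)$ is aligned.

Consequently $(x_1,x_2)$ is not aligned, and by the claim the sign changes
between $x_1$ and $x_2$.  Then $x_2$ and $x_3$ have the same sign, and the
claim shows that $(x_2,x_3)$ is aligned.  The aligned pairs $(x_0,x_1)$ and
$(x_2,x_3)$ have opposite signs, so exactly one of $x_0\prec x_1$ and
$x_2\prec x_3$ holds.  This contradicts Lemma~\ref{lem:zigzag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Each integer $e\geq2$ is used as a label exactly once, for a class modulo
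$2^k$ with $2^k>e/2$.  An integer $x$ with $3^e\leq|x|<3^{e+1}$ is missing
from $S$ only if it lies in this class.  The number of such missing
integers is therefore at most $2\cdot3^{e+1}/2^k+1\leq13\cdot3^e/e$.  For
$n\geq9$ and $E=\lfloor\log_3n\rfloor$, we obtain
\[
 |[-n,n]\setminus S|\leq17+13\sum_{e=2}^{E}\frac{3^e}{e}
 \leq17+\frac{26n}{E},
\]
where $17$ accounts for $[-8,8]$, and the last step holds because each
summand is at least twice the preceding one.  This is the required bound.
In particular $S$ is infinite, and Lemma~\ref{lem:four-avoidance} shows
that it is $4$-permutable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:densities}]
Let $W=\{x\in\Z:\lfloor(x+1)\delta\rfloor-\lfloor x\delta\rfloor=1\}$.  By
telescoping, any $t$ consecutive integers include $\delta t+O(1)$ members
of $W$.  With $S$ as in Theorem~\ref{thm:four}, the set $S\cap W\cap X$
therefore has upper and lower density $\delta$ in $X$.  It is
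$4$-permutable because it is an infinite subset of $S$.

For (i), the inequalities $1<c<a$ give $0<a(c-1)<c(a-1)$, so the stated
value lies between $0$ and $1$ and may be taken as $\delta$.  For (ii),
take $\delta=1$ and note that a list with no monotone four-term progression
has no longer one.
\end{proof}

\section*{Declaration of generative AI and AI-assisted technologies}

The proofs and text of this paper were produced by Claude, an AI model.
They have not been formally verified.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Adenwalla}
S. Adenwalla,
Avoiding monotone arithmetic progressions in permutations of integers,
\emph{Discrete Math.} \textbf{347} (2024), 114183.

\bibitem{ArdalBrownJungic}
H. Ardal, T. Brown, and V. Jungi\'c,
Chaotic orderings of the rationals and reals,
\emph{Amer. Math. Monthly} \textbf{118} (2011), 921--925.

\bibitem{DavisEtAl}
J. A. Davis, R. C. Entringer, R. L. Graham, and G. J. Simmons,
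On permutations containing no long arithmetic progressions,
\emph{Acta Arith.} \textbf{34} (1977), 81--90.

\bibitem{Geneson}
J. Geneson,
Density bounds for permutations avoiding monotone arithmetic progressions,
\href{https://arxiv.org/abs/2608.12604}{arXiv:2608.12604} (2026).

\bibitem{HiroseSaito}
M. Hirose and S. Saito,
Characterization of order structures avoiding three-term arithmetic
progressions,
\emph{Order} \textbf{42} (2025), 231--239.

\bibitem{Ho}
B. S. Ho,
A 4AP-free permutation of the positive integers,
\href{https://arxiv.org/abs/2609.12780}{arXiv:2609.12780} (2026).

\bibitem{Kasel}
W. Kasel,
Structural rigidity in the Erd\H{o}s--Graham two-set permutation problem,
\href{https://arxiv.org/abs/2609.02939}{arXiv:2609.02939} (2026).

\bibitem{LeSaulnierVijay}
T. D. LeSaulnier and S. Vijay,
On permutations avoiding arithmetic progressions,
\emph{Discrete Math.} \textbf{311} (2011), 205--207.

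\bibitem{Thompson}
W. Thompson,
Avoiding four-term progressions from finitely many starts,
\href{https://arxiv.org/abs/2609.13350}{arXiv:2609.13350} (2026).

\end{thebibliography}
\end{document}
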